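\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\fm{{\mathfrak m}}

\title{Quantum $F$-Polynomials of Affine Weyl Groups\\ and Products of Point Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof of the theorem of Moriyama and Yamada that the quantum birational action of $W\big(E_8^{(1)}\big)$ preserves the conditions characterizing the non-commutative polynomials $F(x,y)$. The condition at a blown-up point turns out to be membership in a product of ideals of $q$-shifted points. A reflection that is regular there preserves the product because it preserves each factor. No $q$-difference equation or infinite product is needed. The proof holds for every $q\neq0$ and includes the types $D_5^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$. The uniqueness of the $F$-polynomials and the Weyl group relations come out as consequences.
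\end{abstract}

\section{Introduction}\label{sec1}

The $q$-Painlev\'e equations arise from birational actions of affine Weyl groups, which in the commutative case are explained by the geometry of rational surfaces~\cite{KNY,Sakai,Tsuda}. Quantized actions were studied by Hasegawa~\cite{Hasegawa} and by Kuroki~\cite{Kuroki}, who used translation functors to prove the polynomiality of quantum tau functions of Noumi--Yamada type. For $E_8^{(1)}$, Moriyama and Yamada~\cite{MY} constructed an action on two $q$-commuting variables together with tau variables. Their main result~\cite[Theorem~4.4]{MY} says that this action preserves certain divisibility conditions on polynomials $F(x,y)$, and that these conditions determine the images of the tau variables.

The conditions form two sets, $(x)_\lambda$ and $(y)_\lambda$. For a given reflection, one set can be followed by substitution, and the difficulty lies in the other. In~\cite{MY} that set is translated into the absence of logarithmic solutions of a $q$-difference equation. The reflection is then written as conjugation by infinite $q$-products, and these products are rewritten up to a pseudo-constant in order to reach $y=\infty$. Our purpose is to replace all of this by one elementary lemma on ideals. In addition, an anti-involution removes the separate computation for the second non-trivial reflection, and no count of linear equations is needed for uniqueness.

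Several ingredients have earlier sources. Products of shifted point ideals are the basis of Van den Bergh's non-commutative blow-up, which builds on an example of Artin; see~\cite[Section~1.1]{VdB}. The substitution in Step~1 of our proof is that of~\cite{MY} in a condensed form. Reading divisibility as polynomiality before and after a transformation is familiar from cluster algebras~\cite{BFZ}. Related invariance theorems are known for quantum upper cluster algebras~\cite[Theorem~5.1]{BZ} and for Rains's non-commutative surfaces~\cite{Rains1,Rains2}, and commutative mutations of curves with multiple boundary points appear in~\cite{BGMS}. We use none of these theorems, and no result of~\cite{MY}. Our contribution is the identification of the conditions of~\cite{MY} with products of ideals, and the proof that results from it.

The paper is arranged as follows. Section~\ref{sec2} fixes the notation, Section~\ref{sec3} contains the lemma on ideals, and Section~\ref{sec4} proves the theorem. The Weyl group relations are deduced in Section~\ref{sec5}, and Section~\ref{sec6} is a summary. Appendix~\ref{secA} checks that the reflections are well defined, which the statement of the theorem presupposes.

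We close this section with the commutative case, which is the model for the proof. For $q=1$ the conditions prescribe the multiplicities of the curve $F=0$ at points on the four lines $x=0,\infty$ and $y=0,\infty$. The reflection $s_0$ has the form $(x,y)\mapsto(x\rho(y),y)$, with $\rho$ finite and non-zero at $y=0,\infty$. At a point on one of the last two lines, multiplicity at least $m$ means membership in $\fm^m$, where $\fm$ is the ideal of the point. Since $s_0$ preserves $\fm$, it preserves $\fm^m$. We shall see that this argument remains valid for all $q$ once $\fm^m$ is replaced by a product $\fm_0\fm_1\cdots\fm_{m-1}$.

\section{Quantum representation}\label{sec2}

Let $q$ be any non-zero complex number. An indeterminate $q$ is also allowed, with $\C(q)$ in place of $\C$. A \emph{configuration} consists of four disjoint finite sets $X_0$, $X_\infty$, $Y_0$, $Y_\infty$, which label the points on the lines $x=0$, $x=\infty$, $y=0$, $y=\infty$. The index $k$ runs over their union.

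\begin{Definition}
We denote by $\cK$ the skew field of fractions of the quantum torus with generators $h_1$, $h_2$, $e_k$, $x$, $y$, $\sigma_1$, $\sigma_2$, $\tau_k$, in which
\begin{equation}\label{eq:rel}
yx=qxy,\qquad \tau_ke_k=q^{-1}e_k\tau_k,\qquad \sigma_1h_2=qh_2\sigma_1,\qquad \sigma_2h_1=qh_1\sigma_2,
\end{equation}
and all remaining pairs of generators commute. The field of parameters is $K=\C(h_1,h_2,e_k)$.
\end{Definition}

Let $P$ be the lattice of all $\lambda=d_1H_1+d_2H_2-\sum_km_kE_k$ with $d_1,d_2,m_k\in\Z$. Put
\[
e^\lambda=h_1^{d_1}h_2^{d_2}\prod_ke_k^{-m_k},\qquad
\tau^\lambda=\sigma_1^{d_1}\sigma_2^{d_2}\prod_k\tau_k^{-m_k}.
\]
Then $\tau^\lambda e^\mu=q^{\lambda\cdot\mu}e^\mu\tau^\lambda$, where the non-zero pairings of basis vectors are $H_1\cdot H_2=1$ and $E_k\cdot E_k=-1$.

Following~\cite{MY}, we consider three kinds of \emph{reflections}; generators not displayed are fixed. For $a$, $b$ in the same one of the four sets, let $s_{a,b}=\{e_a\leftrightarrow e_b,\ \tau_a\leftrightarrow\tau_b\}$. For $a\in X_\infty$ and $b\in X_0$, put $\alpha=e_b$, $\beta=h_2/e_a$ and
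\begin{equation}\label{eq:sx}
\begin{aligned}
s^x_{a,b}=\Big\{&e_a\to\frac{h_2}{e_b},\ \ e_b\to\frac{h_2}{e_a},\ \ h_1\to\frac{h_1h_2}{e_ae_b},\ \ x\to x\,\frac{1+\beta y}{1+\alpha y},\\
&\tau_a\to(1+\alpha y)\frac{\sigma_2}{\tau_b},\ \ \tau_b\to\frac{\sigma_2}{\tau_a}(1+\beta y),\ \ \sigma_1\to(1+\alpha y)\frac{\sigma_1\sigma_2}{\tau_a\tau_b}\Big\}.
\end{aligned}
\end{equation}
For $a\in Y_\infty$ and $b\in Y_0$, put
\begin{equation}\label{eq:sy}
\begin{aligned}
s^y_{b,a}=\Big\{&e_a\to\frac{h_1}{e_b},\ \ e_b\to\frac{h_1}{e_a},\ \ h_2\to\frac{h_1h_2}{e_ae_b},\ \ y\to\frac{1+e_ax/h_1}{1+x/e_b}\,y,\\
&\tau_a\to\frac{\sigma_1}{\tau_b}\Big(1+\frac{x}{e_b}\Big),\ \ \tau_b\to\Big(1+\frac{e_ax}{h_1}\Big)\frac{\sigma_1}{\tau_a},\ \ \sigma_2\to\frac{\sigma_1\sigma_2}{\tau_a\tau_b}\Big(1+\frac{x}{e_b}\Big)\Big\}.
\end{aligned}
\end{equation}
These are involutive automorphisms of $\cK$ (Appendix~\ref{secA}). A product $w$ of reflections acts on $P$ by $w(e^\lambda)=e^{w^*\lambda}$.

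\begin{Example}\label{ex:E8}
The representation of $W\big(E_8^{(1)}\big)$ in~\cite{MY} is the case
\begin{gather*}
X_0=\{11\},\qquad X_\infty=\{10\},\qquad Y_0=\{1,\dots,6\},\qquad Y_\infty=\{7,8,9\},\\
s_0=s^x_{10,11},\quad s_1=s_{8,9},\quad s_2=s_{7,8},\quad s_3=s^y_{1,7},\quad s_{3+i}=s_{i,i+1}\quad(1\le i\le5).
\end{gather*}
For $E_7^{(1)}$, $E_6^{(1)}$, $D_5^{(1)}$ the four sets have sizes $(1,1,4,4)$, $(2,1,3,3)$, $(2,2,2,2)$.
\end{Example}

The relations~\eqref{eq:rel} are preserved by the order-reversing involution
\[
\iota=\big\{x\leftrightarrow y,\ \ \sigma_1\leftrightarrow\sigma_2,\ \ h_1\leftrightarrow h_2^{-1},\ \ e_k\to e_k^{-1}\big\},
\]
which fixes $q$ and the $\tau_k$. It turns each formula of~\eqref{eq:sx} into the corresponding formula of~\eqref{eq:sy}. Thus
\begin{equation}\label{eq:iota}
s^y_{b,a}=\iota\,s^x_{a,b}\,\iota,
\end{equation}
where $s^x_{a,b}$ belongs to the \emph{transposed} configuration, obtained by exchanging $X_0\leftrightarrow Y_0$ and $X_\infty\leftrightarrow Y_\infty$.

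\section{Products of point ideals}\label{sec3}

Let $(z,p)$ be either $(y,q)$ or $(y^{-1},q^{-1})$, so that $zx=pxz$. Let $\cO\subset\cK$ be the ring of finite sums $\sum_{i\ge0}x^i\phi_i(z)$, where $\phi_i\in K(z)$ has no pole at $z=0$. We have $z\cO=\cO z$ and $\cO/z\cO=K[x]$. Expanding the $\phi_i$ at $z=0$, we write each $\Phi\in\cO$ as $\sum_{n\ge0}\Phi_n(x)z^n$ with $\Phi_n\in K[x]$.

Fix $c\in K^\times$ and put
\[
\ell_t=1+p^{-t}cx,\qquad \fm_t=\ell_t\cO+z\cO .
\]
Each $\fm_t$ is a two-sided ideal, being the preimage of the ideal $(\ell_t)$ of $K[x]$.

\begin{Lemma}\label{lem}
For $m\ge1$, an element $\Phi\in\cO$ lies in $\fm_0\fm_1\cdots\fm_{m-1}$ if and only if
\begin{equation}\label{eq:div}
\ell_0\ell_1\cdots\ell_{m-n-1}\ \text{ divides }\ \Phi_n\qquad(0\le n<m).
\end{equation}
\end{Lemma}

\begin{proof}
For any ideal $\mathfrak a$ we have $\fm_t\mathfrak a=\ell_t\mathfrak a+z\mathfrak a$. So the product is generated, as a right ideal, by the words $\omega_0\cdots\omega_{m-1}$ with $\omega_t\in\{\ell_t,z\}$. The identity
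\[
z\,\ell_{t+1}=\ell_t\,z
\]
moves every letter $z$ to the right end of such a word. Hence
\[
\fm_0\cdots\fm_{m-1}=\sum_{n=0}^m\ell_0\cdots\ell_{m-n-1}\,z^n\cO .
\]
An element of the $n$-th summand has no terms below $z^n$, and all its coefficients are divisible by $\ell_0\cdots\ell_{m-n-1}$. It therefore satisfies~\eqref{eq:div}. Conversely, under~\eqref{eq:div} the term $\Phi_nz^n$ lies in the $n$-th summand for $n<m$, and the rest of $\Phi$ lies in $z^m\cO$.
\end{proof}

\begin{Corollary}\label{cor}
Let $s$ be a ring endomorphism of $\cO$ that fixes $p$ and $z$, with $s(cx)\equiv cx \pmod{z\cO}$. If $\Phi$ satisfies~\eqref{eq:div}, then so does $s(\Phi)v$ for every $v\in\cO$.
\end{Corollary}

\begin{proof}
The map $s$ sends each $\fm_t$ into itself, hence also their product, which is an ideal.
\end{proof}

\section{The $F$-polynomials}\label{sec4}

\begin{Definition}\label{def:F}
For $\lambda\in P$, let $\cF_\lambda$ be the $K$-vector space of polynomials
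\[
F=\sum_{i=0}^{d_1}x^if_i(y)=\sum_{j=0}^{d_2}g_j(x)\,y^j,\qquad f_i\in K[y],\quad g_j\in K[x],
\]
satisfying the following conditions, in which an empty product is $1$.
\begin{itemize}
\item[$(x)_\lambda$] Each $f_i$ is divisible by
\[
\prod_{t=i}^{m_k-1}\big(1+q^te_ky\big)\quad(k\in X_0),\qquad
\prod_{t=d_1-m_k}^{i-1}\Big(1+q^t\frac{h_2}{e_k}y\Big)\quad(k\in X_\infty).
\]
\item[$(y)_\lambda$] Each $g_j$ is divisible by
\[
\prod_{t=j-m_k}^{-1}\Big(1+q^t\frac{x}{e_k}\Big)\quad(k\in Y_0),\qquad
\prod_{t=0}^{j-d_2+m_k-1}\Big(1+q^t\frac{e_k}{h_1}x\Big)\quad(k\in Y_\infty).
\]
\end{itemize}
We call the product belonging to $k$ the \emph{divisor at $k$}.
\end{Definition}

Divisors at different points are coprime, because the parameters are independent. So $f_i$ or $g_j$ is the product of its divisors and a polynomial of at most the complementary degree. This is the form in which the conditions appear in~\cite[Definition~4.1]{MY}.

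Let $\Lambda\subset P$ be the set of all $w^*E_k$, where $w$ is a product of reflections. For the configuration of Example~\ref{ex:E8}, the next statement is the theorem of Moriyama and Yamada, together with the existence and uniqueness to which it refers~\cite[Theorem~4.4, Proposition~4.3]{MY}.

\begin{Theorem}\label{thm}
Let $s$ be a reflection, $\lambda\in P$ and $F\in\cF_\lambda$. Define $\tilde F$ by
\[
s\big(F\tau^\lambda\big)=\tilde F\,\tau^{\tilde\lambda},\qquad\tilde\lambda=s^*\lambda .
\]
Then $\tilde F\in\cF_{\tilde\lambda}$, and $F(0,0)=1$ implies $\tilde F(0,0)=1$.

For $\lambda\in\Lambda$, the space $\cF_\lambda$ is one-dimensional and is spanned by a unique $F_\lambda$ with $F_\lambda(0,0)=1$. It is obtained from $F_{E_k}=1$ by the reflections: $w(\tau_k)=F_\lambda\tau^\lambda$ whenever $w^*E_k=\lambda$.
\end{Theorem}

\begin{proof}
For $s=s_{a,b}$ we have $\tilde F=s(F)$, and the conditions at $a$ and $b$ are merely exchanged.

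\medskip\noindent
\emph{Case $s=s^x_{a,b}$.} This reflection fixes $y$ and exchanges $\alpha$ and $\beta$. The components of $\lambda$ that change are
\[
\tilde d_2=d_1+d_2-m_a-m_b,\qquad\tilde m_a=d_1-m_b,\qquad\tilde m_b=d_1-m_a .
\]

\emph{Step 1: the condition $(x)_{\tilde\lambda}$.}
Define $[\xi]_n$ for all $n\in\Z$ by $[\xi]_0=1$ and $[\xi]_{n+1}=(1+q^n\xi)[\xi]_n$. The relations $yx=qxy$, $\tau_b^{-1}\alpha=q\alpha\tau_b^{-1}$ and $\tau_a\beta=q\beta\tau_a$ give, for all $n\in\Z$,
\[
s(x)^n=x^n\frac{[\beta y]_n}{[\alpha y]_n},\qquad
s(\tau_a)^n=[\alpha y]_n\Big(\frac{\sigma_2}{\tau_b}\Big)^n,\qquad
s(\tau_b)^{-n}=\frac1{[\beta y]_n}\Big(\frac{\tau_a}{\sigma_2}\Big)^n.
\]
Now $\tau^\lambda$ is $\tau_a^{d_1-m_a}\tau_b^{-m_b}$ times a monomial in $\sigma_1/\tau_a$, $\sigma_2$ and the other $\tau_k$, all of which $s$ fixes. Since $\sigma_2/\tau_b$ commutes with $\beta y$, we obtain
\begin{equation}\label{eq:u}
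\tilde F=s(F)\,u,\qquad u=\frac{[\alpha y]_{d_1-m_a}}{[\beta y]_{m_b}} .
\end{equation}
Put
\[
R_i=\frac{[\alpha y]_{m_b}}{[\alpha y]_i}\,\frac{[\beta y]_i}{[\beta y]_{d_1-m_a}},\qquad
\tilde R_i=\frac{[\alpha y]_{d_1-m_a}}{[\alpha y]_i}\,\frac{[\beta y]_i}{[\beta y]_{m_b}}=\frac1{s(R_i)} .
\]
In lowest terms, the numerator of $R_i$ is the product of the divisors at $a$ and $b$. So the conditions at $a$ and $b$ say exactly that $f_i/R_i$ is a polynomial, and $\tilde R_i$ plays the same role for $\tilde\lambda$. By~\eqref{eq:u}, $\tilde F=\sum_{i=0}^{d_1}x^i\tilde f_i$ with $\tilde f_i=s(f_i)\tilde R_i$. In other words,
\[
\tilde f_i=s(f_i/R_i),\qquad \tilde f_i/\tilde R_i=s(f_i).
\]
Hence $\tilde f_i$ is a polynomial and satisfies the conditions at $a$ and $b$. Its degree is at most $d_2+\deg\tilde R_i=\tilde d_2$. The divisor at any other $k\in X_0\cup X_\infty$ is fixed by $s$, is the same for $\lambda$ and $\tilde\lambda$, and is coprime to the denominator of $\tilde R_i$. So it divides $\tilde f_i$. Also $\tilde R_0(0)=1$, so the normalization is preserved.

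\emph{Step 2: the condition $(y)_{\tilde\lambda}$.}
Let $k\in Y_0\cup Y_\infty$. We may assume $m_k\ge1$, since otherwise there is no condition. Use Section~\ref{sec3} with $m=m_k=\tilde m_k$ and the data
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 &(z,p)&c&\Phi&\tilde\Phi&v\\ \hline
k\in Y_0&(y,q)&1/(qe_k)&F&\tilde F&u\\
k\in Y_\infty&(y^{-1},q^{-1})&e_k/h_1&Fy^{-d_2}&\tilde Fy^{-\tilde d_2}&u\,y^{d_2-\tilde d_2}
\end{array}
\]
The condition at $k$ for $F$ is then~\eqref{eq:div} for $\Phi$, with $n=j$ in the first row and $n=d_2-j$ in the second. The same holds for $\tilde F$ and $\tilde\Phi$. By~\eqref{eq:u} we have $\tilde\Phi=s(\Phi)v$. Here $v\in\cO$, because $u(0)=1$ and $\deg u=\tilde d_2-d_2$.

The factor $(1+\beta y)/(1+\alpha y)$ in $s(x)$ takes the value $1$ at $y=0$ and $\beta/\alpha$ at $y=\infty$, so $s(\cO)\subset\cO$. Moreover $s(c)=c$ in the first row and $s(c)=c\alpha/\beta$ in the second. In both rows, therefore, $s(cx)\equiv cx\pmod{z\cO}$. Corollary~\ref{cor} gives the condition at $k$ for $\tilde F$.

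\medskip\noindent
\emph{Case $s=s^y_{b,a}$.} Let $\lambda'$ be $\lambda$ with $d_1$ and $d_2$ exchanged, and write $\iota(F\tau^\lambda)=F'\tau^{\lambda'}$. Then $F'=\tau^{\lambda'}\iota(F)\tau^{-\lambda'}=\sum_if_i'(x)y^i$, where $f\mapsto f'$ is a degree-preserving ring isomorphism $K[y]\to K[x]$ with
\[
e_ky\mapsto q^{-m_k}\frac{x}{e_k},\qquad \frac{h_2}{e_k}y\mapsto q^{m_k-d_1}\frac{e_k}{h_1}x .
\]
This isomorphism carries the divisors in $(x)_\lambda$ to those in $(y)_{\lambda'}$ for the transposed configuration. Since $\iota^2=1$, it follows that $(y)_\lambda$ likewise corresponds to $(x)_{\lambda'}$. So $F\mapsto F'$ identifies $\cF_\lambda$ with the space $\cF_{\lambda'}$ of the transposed configuration, and it preserves the normalization. By~\eqref{eq:iota}, the claim follows from the previous case.

\medskip\noindent
\emph{The orbit $\Lambda$.} As $s^2=1$, the map $F\mapsto\tilde F$ is a bijection $\cF_\lambda\to\cF_{\tilde\lambda}$. It is semilinear over $K$, so it preserves dimension. For $\lambda=E_k$ we have $d_1=d_2=0$ and all the products in Definition~\ref{def:F} are empty, so $\cF_{E_k}=K$. Now apply the factors of $w$ one at a time to $1\cdot\tau^{E_k}=\tau_k$. We find that $\cF_{w^*E_k}$ is one-dimensional and that $w(\tau_k)\tau^{-w^*E_k}$ is an element of it with constant term~$1$.
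\end{proof}

\section{Weyl group relations}\label{sec5}

The proof above used no braid relation. In~\cite{MY} these relations are checked by computation, and again through a quantum dilogarithm identity. They also follow from the theorem.

\begin{Corollary}\label{cor:braid}
A product $w$ of reflections that acts trivially on $P$ acts trivially on $\cK$. In particular, $s_0,\dots,s_8$ of Example~\ref{ex:E8} satisfy the relations of $W\big(E_8^{(1)}\big)$.
\end{Corollary}

\begin{proof}
Such a $w$ fixes $K$, and it fixes every $\tau_k$ by Theorem~\ref{thm}. The four elements
\[
\frac{x\sigma_1}{\prod_{k\in X_0}\tau_k},\qquad
\frac{\sigma_1}{\prod_{k\in X_\infty}\tau_k},\qquad
\frac{y\sigma_2}{\prod_{k\in Y_0}\tau_k},\qquad
\frac{\sigma_2}{\prod_{k\in Y_\infty}\tau_k}
\]
are fixed by every $s_{a,b}$, by every $s^x_{a,b}$ (Appendix~\ref{secA}), and so by every $s^y_{b,a}$ in view of~\eqref{eq:iota}. Hence $w$ fixes all generators of $\cK$. Finally, $s_0^*,\dots,s_8^*$ are the reflections of $P$ in the roots
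\[
H_2-E_{10}-E_{11},\quad E_8-E_9,\quad E_7-E_8,\quad H_1-E_1-E_7,\quad E_1-E_2,\ \dots,\ E_5-E_6,
\]
whose pairings give the Dynkin diagram of type $E_8^{(1)}$.
\end{proof}

\section{Summary and discussions}\label{sec6}

We have obtained the following.
\begin{itemize}
\item The quantum multiplicity condition at a point is membership in a product of point ideals (Lemma~\ref{lem}).
\item This description proves the Moriyama--Yamada theorem for all $\lambda\in P$, all $q\neq0$ and all configurations (Theorem~\ref{thm}).
\item The Weyl group relations follow from the uniqueness of the $F$-polynomials (Corollary~\ref{cor:braid}).
\end{itemize}
The lemma also shows why the zeros in Definition~\ref{def:F} come in $q$-strings. For $p\neq1$ the ordinary square $\fm_0^2$ contains $z\ell_0-\ell_0z=(p-1)cxz$, and hence $z=\ell_0z-cxz$. It thus imposes no condition on $\Phi_1$, a degeneration already seen in the example of~\cite[Section~1.1]{VdB}. In $\fm_0\fm_1$ the two mixed words $\ell_0z$ and $z\ell_1$ coincide, and the three conditions of a double point survive.

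\appendix
\section{The reflections as automorphisms}\label{secA}

The case of $s_{a,b}$ is clear, and $s^y_{b,a}$ reduces to $s=s^x_{a,b}$ by~\eqref{eq:iota}. The quantum torus is generated by the two commuting families
\[
A=\{h_1,\ h_2,\ e_k,\ y\},\qquad B=\{\sigma_1/\tau_a,\ x\sigma_1/\tau_b,\ \sigma_2,\ \tau_k\}
\]
and their inverses. By~\eqref{eq:rel}, $\alpha y$ commutes with every member of $B$ except $\tau_b$, and $\beta y$ with every member except $\tau_a$. It follows that the formulas for $x$ and $\sigma_1$ in~\eqref{eq:sx} amount to fixing $\sigma_1/\tau_a$ and $x\sigma_1/\tau_b$. It also follows that the images of the members of $B$ commute with one another.

A monomial $x^i\tau^\lambda$ is sent to a non-zero $K(y)$-multiple of $x^i\tau^{s^*\lambda}$. Since $s^*$ preserves the pairing, the relations between $A$ and $B$ are preserved. Since $s^*$ is bijective, the resulting homomorphism is injective on the quantum torus, and so it extends to $\cK$. Finally, $s^2$ fixes $A$ and
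\[
s^2(\tau_a)=(1+\beta y)\,\sigma_2\,(1+\beta y)^{-1}\frac{\tau_a}{\sigma_2}=\tau_a,\qquad
s^2(\tau_b)=\sigma_2\,\frac{\tau_b}{\sigma_2}\,(1+\alpha y)^{-1}(1+\alpha y)=\tau_b .
\]
Thus $s^2=1$.

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{BFZ}
Berenstein A., Fomin S., Zelevinsky A., Cluster algebras.~III. Upper bounds and double Bruhat cells, \textit{Duke Math.~J.} \textbf{126} (2005), 1--52.

\bibitem{BZ}
Berenstein A., Zelevinsky A., Quantum cluster algebras, \textit{Adv. Math.} \textbf{195} (2005), 405--455, arXiv:math/0404446.

\bibitem{BGMS}
Bershtein M., Gavrylenko P., Marshakov A., Semenyakin M., Cluster reductions, mutations, and $q$-Painlev\'e equations, arXiv:2411.00325.

\bibitem{Hasegawa}
Hasegawa K., Quantizing the B\"acklund transformations of Painlev\'e equations and the quantum discrete Painlev\'e~VI equation, \textit{Adv. Stud. Pure Math.} \textbf{61} (2011), 275--288, arXiv:math/0703036.

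\bibitem{KNY}
Kajiwara K., Noumi M., Yamada Y., Geometric aspects of Painlev\'e equations, \textit{J.~Phys.~A: Math. Theor.} \textbf{50} (2017), 073001, arXiv:1509.08186.

\bibitem{Kuroki}
Kuroki G., Regularity of quantum $\tau$-functions generated by quantum birational Weyl group actions, arXiv:1206.3419.

\bibitem{MY}
Moriyama S., Yamada Y., Quantum representation of affine Weyl groups and associated quantum curves, \textit{SIGMA} \textbf{17} (2021), 076, 24~pages, arXiv:2104.06661.

\bibitem{Rains1}
Rains E.M., The noncommutative geometry of elliptic difference equations, arXiv:1607.08876.

\bibitem{Rains2}
Rains E.M., The birational geometry of noncommutative surfaces, arXiv:1907.11301.

\bibitem{Sakai}
Sakai H., Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, \textit{Comm. Math. Phys.} \textbf{220} (2001), 165--229.

\bibitem{Tsuda}
Tsuda T., Tropical Weyl group action via point configurations and $\tau$-functions of the $q$-Painlev\'e equations, \textit{Lett. Math. Phys.} \textbf{77} (2006), 21--30.

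\bibitem{VdB}
Van den Bergh M., Blowing up of non-commutative smooth surfaces, \textit{Mem. Amer. Math. Soc.} \textbf{154} (2001), no.~734, arXiv:math/9809116.

\end{thebibliography}
\end{document}
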